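\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Fat Tails in Large Amplifying Graphs with Random Gains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study chaotic diffusion with amplification on graphs
[S.~Lepri, arXiv:2301.01980] when the gains of the $N$ sites are drawn
independently and then frozen. For every symmetric transition matrix, we
prove that the Perron eigenvalue giving the generalized Lyapunov exponent
is, up to an arbitrarily small error, the larger of two terms: a disorder
average over short paths, and the eigenvalue of the best set of
$O(\log N)$ sites. The proof is a polymer expansion. It follows that fat
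tails persist on all large graphs, and we characterize the transitive
graphs on which the mean-field exponent is exact. Finally, we find the
limiting tail exponent of random regular graphs and of graphs with girth
at least a constant times $\log\log N$, and show that it is the largest
one possible for the given degree.
\end{abstract}

\section{Introduction}

A quantity that is repeatedly amplified and damped at random tends to
develop a power-law distribution. For independent multipliers $g$, the
exponent is the positive root $\beta_*$ of Kesten's equation
$\EE g^{\beta}=1$ \cite{Kesten73}. In an active medium the multipliers are
attached to places. A trajectory that comes back meets the same gain
again, so the statistics depends on the geometry. Networks of amplifying
optical fibers are an experimental example \cite{LTG}.

Lepri \cite{Lepri20,Lepri23} modeled this situation by a piecewise-linear
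map on a graph, with transition matrix $W$ and diagonal gain matrix $G$.
He obtained the condition $\det(WG^\beta-1)=0$ for the tail exponent and
related it to the generalized Lyapunov exponents $L(q)$. On a fixed finite
graph, conditions of this form are known rigorously from the theory of
Markov-modulated processes \cite{Asmussen,Saporta,BeareToda}. They do not
say what happens to the root when the graph grows. This question is raised
in \cite{Lepri23} and examined numerically for two graphs with one active
site.

With random gains, the question concerns the top eigenvalue of a
disordered matrix. For the Anderson model on random regular graphs, the
cavity method predicts an isolated extreme eigenvalue that merges with the
band edge as disorder increases \cite{BST,TCT}. Rigorous work on the
parabolic Anderson model describes the role of rare favorable regions
\cite{Konig}, also on random graphs \cite{HKS}. For general geometries,
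norms of random submatrices and of matrices with independent entries have
been estimated up to constant or slowly growing factors
\cite{RV,LS,Meller,TwoSided}, and sets of logarithmic size play a part in
\cite{LS}. Such a factor is too large a loss here, because the tail
exponent is the point where an eigenvalue crosses the value one. A sharp
constant is known for the different problem of randomly signing a regular
graph with few short cycles \cite{MOP}.

In this work we determine the eigenvalue, with no loss of a constant
factor, for all symmetric $W$. No bound on the degrees and no expansion
property is assumed. To our knowledge this result, and the limit theorems
for the tail exponent that follow from it, are new.

The paper is organized as follows. Section~\ref{sec:model} defines the
model. The main theorem is stated in Section~\ref{sec:gle} and proved
there and in Section~\ref{sec:polymer}. Section~\ref{sec:fat} deals with
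the persistence of fat tails and with the mean-field exponent.
Section~\ref{sec:large} gives the limit on graphs that locally approach an
infinite one. Regular graphs are treated in Section~\ref{sec:regular}.

\section{Graph with diffusion and random amplification}
\label{sec:model}

Let $W$ be a symmetric, stochastic, irreducible $N\times N$ matrix. Divide
the unit interval into $N$ equal intervals $I_x$. Cut each $I_x$ into
pieces of relative lengths $W_{xy}$, and let the map send the piece $y$
affinely onto $I_y$. For a uniformly distributed initial point, the
itinerary $X_0,X_1,\dots$ is exactly the stationary Markov chain with
matrix $W$. The energy evolves with a barrier at one:
\[
E_{n+1}=\max\{1,\,g_{X_n}E_n\},\qquad E_0=1 .
\]
Put $a_x=\log g_x$. Iterating and reversing time shows that $E_n$
converges in law to
\begin{equation}
E=\sup_{m\ge0}\,\exp\sum_{0\le i<m}a_{X_i}.
\label{stationary}
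\end{equation}

The $a_x$ are independent copies of a bounded variable $a=\log g$, with
$\EE a<0$ and $\bar a=\operatorname{ess\,sup}a>0$. We set
$\bar g=e^{\bar a}$. The symbols $\PP,\EE$ refer to the gains, while
$\Prob$ and $\langle\cdot\rangle$ refer to the walk with the gains fixed.
An event holds \emph{with high probability} (whp) if its $\PP$-probability
tends to one as $N\to\infty$. We write $(\cdot,\cdot)$ for the scalar
product and $\|\cdot\|$ for the Euclidean and operator norms.

The matrix $WG^q$ is similar to the symmetric matrix
$T_q=G^{q/2}WG^{q/2}$. With
$S_m=\frac12\sum_{i=1}^m(a_{X_{i-1}}+a_{X_i})$ we have
$\langle e^{qS_m}\rangle=N^{-1}(\one,T_q^m\one)$. The generalized Lyapunov
exponent and the tail exponent are
\[
L_N(q)=\log\|T_q\|,\qquad \beta_N=\inf\{q>0:\ L_N(q)>0\}.
\]
The function $L_N$ is convex and vanishes at zero. Hence, for $q>0$, the
inequality $L_N(q)>0$ implies $\beta_N\le q$, and $L_N(q)\le0$ implies
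$\beta_N\ge q$. When $0<\beta_N<\infty$, it is the root of
$\det(WG^\beta-1)=0$ with a positive eigenvector, and
$\Prob(E\ge u)=u^{-\beta_N+o(1)}$ as $u\to\infty$ at fixed $N$
\cite{Asmussen}.

\section{Generalized Lyapunov exponents}
\label{sec:gle}

In this section and the next we allow more generality. The matrix $W$ is
symmetric and nonnegative, with row sums at most one. The weights
$w_x\in[0,1]$ are independent, and
\[
T_{xy}=\sqrt{w_x}\,W_{xy}\sqrt{w_y}.
\]
The choice $w_x=(g_x/\bar g)^q$ gives $T_q=\bar g^{\,q}T$.

Let $k=\lceil\log N\rceil$. Let $\mathcal D$ be the set of vectors
$\varphi\ge0$ with $\|\varphi\|\le1$ and $\max_x\varphi_x^2\le1/k$. Define
a \emph{bulk} term and a \emph{trap} term by
\begin{equation}
b_R=\max_{\varphi\in\mathcal D}\,\big(\varphi,\EE[T^R]\varphi\big)^{1/R},
\qquad
\tau(n)=\max_{|S|\le n}\|T_S\|,
\label{terms}
\end{equation}
where $T_S$ is the principal submatrix on the set $S$. The bulk term is
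deterministic and involves only paths of $R$ steps.

\begin{theorem}\label{thm:main}
For every $\eps\in(0,1)$ there is $R_0$ with the following property. For
each $R\ge R_0$ there are $K,c,N_0>0$, depending only on $\eps$ and $R$,
such that for all $N\ge N_0$, all $W$ and all laws of the weights,
\[
\PP\Big(\,\big|\,\|T\|-\max\{b_R,\tau(K\log N)\}\,\big|>3\eps\Big)
\le N^{-c}.
\]
\end{theorem}

Both terms are needed, and the scale $\log N$ is optimal. To see this, let
the $w_x$ be fair variables in $\{0,1\}$. For $W_{xy}=1/N$ we have
$\|T\|\to1/2$, while the trap term vanishes. Now take disjoint blocks of
$s=\lfloor\log N\rfloor$ sites, with $W_{xy}=1/s$ inside each block. Whp
some block has all weights equal to one, so $\|T\|=1$. Yet
$\limsup_N b_R\le1/2$, and $\tau(n)\le n/s\to0$ if $n=o(\log N)$.

The inequality $\|T\|\ge\tau(n)$ always holds. The other lower bound
follows from concentration.

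\begin{lemma}\label{lem:lower}
For all $R\ge1$ and $\eps>0$,
$\PP(\|T\|<b_R-\eps)\le\exp\big(-2\eps^{2R}k/(R+1)^2\big)$.
\end{lemma}

\begin{proof}
Let $\varphi$ attain the maximum in (\ref{terms}), and put
$Y=(\varphi,T^R\varphi)$. Then $Y\le\|T\|^R$ and $\EE Y=b_R^R$. Changing
$w_y$ affects only paths through $y$, so it changes $Y$ by at most
\[
c_y=\sum_{s=0}^R(W^s\varphi)_y(W^{R-s}\varphi)_y .
\]
We have $c_y\le(R+1)/k$ and $\sum_yc_y\le R+1$, hence
$\sum_y c_y^2\le(R+1)^2/k$. If $\|T\|<b_R-\eps$, then $Y<\EE Y-\eps^R$.
The bounded differences inequality \cite{McDiarmid},
$\PP(Y\le\EE Y-u)\le\exp(-2u^2/\sum_y c_y^2)$, concludes the proof.
\end{proof}

The upper bound needs two preliminary steps. Fix $\eps$ and $R$, and put
\[
H=\lceil12/\eps^2\rceil,\qquad \ell=R+1,\qquad
m=\max\{b_R,\eps\}^R,\qquad F=3e^Hm .
\]
The first step turns the quadratic form in (\ref{terms}) into a bound on
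row sums. We cut the graph into layers and average over the position of
the cuts, in the spirit of IMS localization \cite{CFKS}.

\begin{lemma}\label{lem:layers}
There are a deterministic set $D$ with $|D|\le k$ and deterministic
symmetric matrices $W^{(0)},\dots,W^{(H-1)}$, obtained by setting some
entries of $W$ to zero, such that the corresponding matrices $T^{(j)}$
satisfy
\[
\|T\|\le\max_j\|T^{(j)}\|+\eps,\qquad
\sum_y\EE\big[(T^{(j)})^R\big]_{xy}\le F\quad\text{for }x\notin D .
\]
\end{lemma}

\begin{proof}
Let $M=\EE[T^R]$ and $P=W+M/m+\one\one^{\mathsf T}/N$. Let $\psi$ maximize
$(\psi,P\psi)$ over $\mathcal D$. The maximum lies in $(0,3]$. Put
$D=\{x:\psi_x^2=1/k\}$, so that $|D|\le k$.

The constraints are convex and strictly feasible, so the Kuhn--Tucker
conditions hold. There is $\lambda\ge0$ with $\lambda(1-\|\psi\|^2)=0$
such that $(P\psi)_x-\lambda\psi_x$ is nonnegative on $D$, nonpositive
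where $\psi_x=0$, and zero elsewhere. All entries of $P\psi$ are positive,
so $\psi>0$. Also
$\lambda=\lambda\|\psi\|^2\le(\psi,P\psi)\le3$. Since $\psi$ is maximal on
$D$, we obtain
\begin{equation}
W\psi\le3\psi\ \text{ everywhere},\qquad M\psi\le3m\psi\ \text{ outside }D.
\label{super}
\end{equation}

Let $h_x=\lfloor\log\psi_x\rfloor$. In $W^{(j)}$ keep the entries for
which $\lfloor(h_x+j)/H\rfloor=\lfloor(h_y+j)/H\rfloor$. Along any path of
$W^{(j)}$, the value of $\psi$ varies by a factor less than $e^H$. The row
sum in the statement is therefore at most $e^H(M\psi)_x/\psi_x\le F$.

The entry $(x,y)$ is removed for a fraction $\min\{1,|h_x-h_y|/H\}$ of the
indices $j$. Thus $W-H^{-1}\sum_jW^{(j)}=U+U^{\mathsf T}$, where
\[
U_{xy}=W_{xy}\min\{1,(h_y-h_x)_+/H\}.
\]
From $r\le e^{r-1}$ we get $(h_y-h_x)_+\le\psi_y/\psi_x$. By
(\ref{super}), the row sums of $U$ are at most $3/H$. Its column sums are
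at most one. Hence $\|U\|\le\sqrt{3/H}\le\eps/2$. Multiplying on both
sides by the diagonal matrix $\sqrt w$ gives the first claim.
\end{proof}

The second step controls short returns to a small set. Let $\Pi_A$ be the
coordinate projection on the set $A$.

\begin{lemma}\label{lem:returns}
For every set $A$, every $1\le s\le\ell$ and every $\eta\in(0,1)$,
\[
\|\Pi_AT^s\Pi_A\|\le\tau\big((\ell+1)|A|/\eta\big)^s+\eta .
\]
\end{lemma}

\begin{proof}
Let $B$ be the set of sites $y$ with
$\sum_{i=0}^{\ell}\sum_{x\in A}(W^i)_{yx}>\eta$. Then $A\subset B$ and
$|B|\le(\ell+1)|A|/\eta$. Paths that stay in $B$ contribute a matrix of
norm at most $\|T_B\|^s$. The other paths contribute a symmetric
nonnegative matrix. Stopping each of them at its first exit from $B$ shows
that the row sums of this matrix are at most $\eta$, and so is its norm.
\end{proof}

\section{Polymer expansion}
\label{sec:polymer}

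We now prove the upper bound in Theorem~\ref{thm:main}. As in
\cite{Lepri23}, a power of the transfer matrix is a partition function of
polymers. We split a polymer into pieces that explore new sites and pieces
that return to known ones. The former are averaged over the disorder, and
the latter are bounded in operator norm. The essential point is to sum
over the \emph{unordered} set of exploring pieces and to leave their order
to a matrix product. Summing in chronological order would lose a factor of
order $\sqrt{\log N}$ for each piece.

Fix $j$ and write $W'=W^{(j)}$, $T'=T^{(j)}$. Assume that $N$ is large
enough that $k\ge\ell$, and set
\[
n=\ell k,\qquad K=2(\ell+2)^2\eps^{-\ell},\qquad
\Theta=\max\{b_R,\tau(K\log N),\eps\}\le1 .
\]
The norm $\|T'\|^n$ is at most the sum of the entries of $T'^{\,n}$. This
is the total weight of the paths $(x_0,\dots,x_n)$, each weighted by the
product of the entries of $T'$ along it.

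\paragraph{Splitting a path.}
Start at time $u=0$ with the known set $A_0=D\cup\{x_0\}$. As long as
$u\le n-\ell$, make one of two moves.
\begin{itemize}
\item If none of $x_{u+1},\dots,x_{u+\ell}$ is known, add these sites to
the known set and advance to $u+\ell$. This is a \emph{fresh} move, and
$\gamma=(x_u,\dots,x_{u+\ell})$ is its \emph{block}.
\item Otherwise advance to the last time in $(u,u+\ell]$ at which the path
is at a known site. This is a \emph{return}, of length between $1$ and
$\ell$.
\end{itemize}
Every move starts and ends at a known site. Any two consecutive moves
cover more than $\ell$ steps, so there are at most $2k+1\le3k$ moves. The
\emph{pattern} of a path lists its moves in order, with the length of each
return. There are at most $(\ell+2)^{3k}$ patterns. Summing over the steps
left after the last move gives a factor at most one.

The \emph{body} of a block $\gamma=(\gamma_0,\dots,\gamma_\ell)$ is the
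set $\{\gamma_1,\dots,\gamma_\ell\}$. The weight of the block is at most
\[
\mu(\gamma)=W'_{\gamma_0\gamma_1}\prod_{i=1}^{R}T'_{\gamma_i\gamma_{i+1}},
\]
which depends only on the weights $w_x$ in its body. By
Lemma~\ref{lem:layers}, for every site $v$,
\begin{equation}
\sum_{\gamma:\ \gamma_0=v,\ \gamma_1\notin D}\EE\mu(\gamma)\le F .
\label{oneblock}
\end{equation}

Call a set $\mathcal C$ of $p\le k$ blocks \emph{admissible} if two
conditions hold. First, the bodies are disjoint from each other and from
$A_0$. Second, the blocks can be ordered so that each starts in $A_0$ or
in the body of an earlier one. The fresh blocks of a path form an
admissible set. Let $A$ be the union of $A_0$ and the bodies, so that
$|A|\le(\ell+2)k$. Let $c_v$ be the number of blocks that start at $v$,
and put
\[
\nu(\mathcal C)=\prod_{\gamma\in\mathcal C}\mu(\gamma)\,
\prod_{v:\,c_v>0}c_v^{\,c_v/2}.
\]

\paragraph{Summing over the order of the blocks.}
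Define a matrix $J$ by $J_{\gamma_0\gamma_\ell}=c_{\gamma_0}^{-1/2}$ for
$\gamma\in\mathcal C$, with all other entries zero. Different blocks have
different endpoints. The nonzero rows of $J$ are therefore orthonormal,
and $\|J\|\le1$.

Fix a pattern with $p$ fresh moves and with returns of lengths
$s_1,s_2,\dots$. To its $i$th move associate the matrix $O_i=J$ if the
move is fresh, and $O_i=\Pi_AT'^{\,s}\Pi_A$ if it is a return of length
$s$. The paths from $x_0$ with this pattern and with set of blocks
$\mathcal C$ have total weight at most
\[
\nu(\mathcal C)\,\big(\delta_{x_0},O_1O_2\cdots\one_A\big).
\]
Indeed, such a path uses each block once, so the entries of $J$ along it
multiply to $\prod_v c_v^{-c_v/2}$. A block of $\mathcal C$ is determined
by its endpoint, so different paths, taken up to their last move, give
different terms in the expansion of the product.

We have $T'\le T$ entrywise. Lemma~\ref{lem:returns} with
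$\eta=\eps^\ell$ then bounds the norm of a return of length $s$ by
$2\Theta^s$. Since $\sum_i s_i\ge n-\ell-p\ell$, the total weight is at
most
\begin{equation}
\nu(\mathcal C)\,\sqrt{(\ell+2)k}\;2^{3k}\,\Theta^{\,n-\ell-p\ell}.
\label{order}
\end{equation}
This bound holds for every realization of the weights.

\paragraph{Summing over the sets of blocks.}
Let $\Xi_p(x_0)$ be the sum of $\nu(\mathcal C)$ over the admissible sets
of $p$ blocks. Because the bodies are disjoint,
$\EE\prod_\gamma\mu(\gamma)=\prod_\gamma\EE\mu(\gamma)$.

Explore $\mathcal C$ as follows. Begin with a list of the sites of $A_0$
in increasing order. At stage $i$, reveal the blocks that start at the
$i$th site of the list, and append the new sites of their bodies in
increasing order. Admissibility ensures that every block is revealed. The
list has at most $k+1+p\ell$ entries. Hence the sequence of the numbers of
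blocks revealed at each stage, padded with zeros, has at most
\[
\binom{k+p\ell+p}{p}\le\binom{(\ell+2)k}{k}\le\big(e(\ell+2)\big)^k
\]
possible values.

Fix this sequence and sum over the choices, from the last stage to the
first. By (\ref{oneblock}), a stage that chooses an unordered set of $c$
blocks contributes at most $c^{c/2}F^c/c!$. This is at most $F^c$, because
$(c!)^2\ge c^c$. Therefore $\EE\,\Xi_p(x_0)\le(e(\ell+2))^kF^p$. By
Markov's inequality, with probability at least $1-e^{-k}$,
\begin{equation}
\sum_{x_0}\sum_{p=0}^kF^{-p}\,\Xi_p(x_0)
\le e^k\,N(k+1)\big(e(\ell+2)\big)^k .
\label{markov}
\end{equation}

\paragraph{End of the proof.}
We combine (\ref{order}), (\ref{markov}) and the count of patterns, using
\[
F\le3e^H\eps^{-1}\Theta^\ell,\quad \Theta^{-\ell}\le\eps^{-k},\quad
N\le e^k,\quad k+1\le2^k,\quad \sqrt{(\ell+2)k}\le(\ell+2)^k .
\]
The result is
\[
\|T'\|^{\ell k}\le\Big[48\,e^{H+3}(\ell+2)^5\eps^{-2}\Big]^k\,\Theta^{\ell k}.
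\]
Since $H$ depends only on $\eps$, we can choose $R_0$ so that the $\ell$th
root of the bracket is at most $1+\eps$ for all $R\ge R_0$. Take a union
bound over $j$ and apply Lemma~\ref{lem:layers}. With probability at least
$1-He^{-k}$,
\[
\|T\|\le(1+\eps)\Theta+\eps\le\max\{b_R,\tau(K\log N)\}+3\eps .
\]
Together with Lemma~\ref{lem:lower}, this proves
Theorem~\ref{thm:main}.\qed

\section{Fat-tailed distributions}
\label{sec:fat}

We return to the model of Section~\ref{sec:model}, on a sequence of graphs
with $N\to\infty$. The trap term is controlled by the geometric quantity
\[
\sigma_N(n)=\max_{|S|\le n}\|W_S\|\ \ge\ \tau(n).
\]
The bulk term is controlled by the averaged moments
$A_R^x(q)=\EE\langle e^{qS_R}\mid X_0=x\rangle$, which are the row sums of
$\EE[T_q^R]$. For any set $\Delta$ of sites,
\begin{equation}
\frac1N\sum_xA_R^x(q)\ \le\ (\bar g^{\,q}b_R)^R\ \le\
\max_{x\notin\Delta}A_R^x(q)+2\bar g^{\,qR}\sqrt{|\Delta|/k}.
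\label{bulk}
\end{equation}
The first inequality uses the constant test vector. For the second, the
part of $\varphi\in\mathcal D$ supported on $\Delta$ has norm at most
$\sqrt{|\Delta|/k}$, and the remaining part is bounded by row sums.

\begin{theorem}\label{thm:meanfield}
Let $\beta_*$ be the positive root of $\EE g^\beta=1$.
\begin{enumerate}
\item[(i)] On every sequence of graphs, and for every $\delta>0$, we have
$\beta_N\le\beta_*+\delta$ whp.
\item[(ii)] If $\sigma_N(\log N)\to0$, then in probability
$L_N(q)\to\log\EE g^q$ for all $q\ge0$, and $\beta_N\to\beta_*$.
\item[(iii)] For vertex-transitive $W$, the condition
$\sigma_N(\log N)\to0$ is also necessary in order that
$\beta_N\to\beta_*$ for every law of the gains.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) For $s,t\ge0$ we have $\EE g^{s+t}\ge\EE g^s\,\EE g^t$. Identifying
sites of a path can thus only increase its averaged weight, and
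\begin{equation}
A_R^x(q)\ge(\EE g^{q/2})^2(\EE g^q)^{R-1}.
\label{assoc}
\end{equation}
For $q>\beta_*$ and a large fixed $R$, the right side exceeds one. By
(\ref{bulk}) and Lemma~\ref{lem:lower}, $L_N(q)>0$ whp.

(ii) Split a set of size at most $n$ into $r$ nearly equal parts, and
expand a quadratic form over pairs of parts. The Cauchy--Schwarz
inequality gives
\begin{equation}
\sigma_N(n)\le r\,\sigma_N\big(2\lceil n/r\rceil\big).
\label{split}
\end{equation}
Hence $\sigma_N(K\log N)\to0$ for every $K$. Moreover
$W_{xy}\le\sigma_N(2)\to0$. The sites $X_0,\dots,X_R$ are thus distinct
with probability tending to one, and (\ref{assoc}) becomes an equality in
the limit, uniformly in $x$. Apply (\ref{bulk}) with $\Delta$ empty and
Theorem~\ref{thm:main}, then let $R\to\infty$ and $\eps\to0$. This gives
the limit of $L_N$. That limit is negative on $(0,\beta_*)$ and positive
beyond $\beta_*$, so $\beta_N\to\beta_*$.

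(iii) Suppose that $\sigma_N(\log N)\ge\delta>0$ along a subsequence. Let
$g=2$ with a small probability $p$, and $g=1/2$ otherwise. Put
$r=\lceil6\log(1/p)\rceil$. By (\ref{split}), for large $N$ there is a set
$S$ with $|S|\le3(\log N)/r$ and $\|W_S\|\ge\delta/r$.

A uniformly random automorphism makes $S$ meet a given set $B$ with
probability at most $|S||B|/N$. Choosing images greedily, we find at least
$N/|S|^2$ disjoint images of $S$. Since $p^{|S|}\ge N^{-1/2}$, whp one of
them has $g=2$ at every site. Define $q$ by $2^q=2r/\delta$. Then
$L_N(q)\ge\log2$, so $\beta_N\le q$. But
$\EE g^q\le2pr/\delta+1/2<1$ for small $p$, so $q<\beta_*$.
\end{proof}

Thus any positive density of amplifying sites keeps the tail exponent
bounded, whatever the graph. Part (ii) covers the complete graph, and more
generally simple random walk on regular graphs of degree much larger than
$\log N$.

\section{Large graphs}
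\label{sec:large}

At bounded degree the mean-field exponent is not the right one. Let
$\Gamma$ be an infinite simple Cayley graph of degree $d$ with origin $o$.
Let $\rho$ be the norm of its simple random walk on $\ell^2(\Gamma)$. One
has $\rho<1$ exactly when $\Gamma$ is nonamenable \cite{Kesten59}.

Let $\Omega$ be the probability space of the gains on $\Gamma$. The gains
seen from the walker form a reversible Markov chain on $\Omega$, with
transition operator $\mathcal W$ on $L^2(\Omega)$. We use the known fact
that $\mathcal W$ has norm at most $\rho$ on functions of mean zero
\cite[Section 2]{LN}. Define
\[
\mathcal T_q=g_o^{q/2}\,\mathcal W\,g_o^{q/2},\qquad
\Lambda(q)=\log\|\mathcal T_q\|,\qquad
\beta_\Gamma=\inf\{q>0:\ \Lambda(q)>0\}.
\]
The averaged moment on $\Gamma$ is $A_R(q)=(1,\mathcal T_q^R1)$. For even
$R$ and bounded $f$, positivity gives
$(f,\mathcal T_q^Rf)\le\|f\|_\infty^2A_R(q)$. Bounded functions are dense,
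so the spectral theorem yields
\begin{equation}
\Lambda(q)=\lim_{R\to\infty,\ R\text{ even}}\frac1R\log A_R(q).
\label{annealed}
\end{equation}
In particular $\Lambda$ is convex and $\Lambda(0)=0$.

\begin{proposition}\label{prop:infinite}
For $q>0$,
\[
\Lambda(q)\ge q\bar a+\log\rho,\qquad \Lambda(q)>\log\EE g^q .
\]
Moreover $\Lambda(q)<0$ whenever
\[
\rho\bar g^{\,q}<1\quad\text{and}\quad
\Psi(q):=(1-\rho)\,\EE\frac{g^q}{1-\rho g^q}<1 .
\]
Consequently $\beta_\Gamma\le\beta_{\rm loc}:=\log(1/\rho)/\bar a$ and
$\beta_\Gamma<\beta_*$. We have $\beta_\Gamma>0$ exactly when $\rho<1$.
The function $\Lambda$ is negative on $(0,\beta_\Gamma)$ and positive on
$(\beta_\Gamma,\infty)$.
\end{proposition}

\begin{proof}
With positive probability, $a_x\ge\bar a-\delta$ throughout a given ball
$B$ around $o$. Keeping only the walks that stay in $B$, we get from
(\ref{annealed}) that $\Lambda(q)\ge q(\bar a-\delta)+\log\|W_B\|$. Now let
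$B$ grow and $\delta\to0$.

The function $f=g_o^{q/2}$ has Rayleigh quotient $\EE g^q$. It is not an
eigenfunction, because $\mathcal T_qf/f=d^{-1}\sum_{y\sim o}g_y^q$ is not
constant. This gives the strict inequality.

The third claim uses the comparison of Le\'on and Perron \cite{LP}. Put
$v=g_o^q$. Choose $\lambda\in(\rho\bar g^{\,q},1)$ with
$(1-\rho)\,\EE[v/(\lambda-\rho v)]\le1$. The bound on $\mathcal W$ and the
Cauchy--Schwarz inequality give
\[
(f,\mathcal T_qf)\le\rho\,\EE[vf^2]+(1-\rho)\big(\EE[\sqrt v f]\big)^2
\le\rho\,\EE[vf^2]+\EE[(\lambda-\rho v)f^2]=\lambda\|f\|^2 .
\]
Since $\mathcal T_q$ preserves positivity, $\|\mathcal T_q\|\le\lambda<1$.

Finally, if $\rho<1$, then $\Psi(0)=1$ and $\Psi'(0)=\EE a/(1-\rho)<0$.
Hence $\Lambda(q)<0$ for small $q>0$. The remaining statements follow by
convexity.
\end{proof}

\begin{theorem}\label{thm:limit}
Consider simple random walk on connected $d$-regular graphs with
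$N\to\infty$ sites. Assume the following.
\begin{enumerate}
\item[(L)] For every $R$, only $o(\log N)$ sites have a ball of radius $R$
that is not isomorphic to the ball of $\Gamma$.
\item[(S)] For every $K$, $\limsup_N\sigma_N(K\log N)\le\rho$.
\end{enumerate}
Then, in probability, $L_N(q)\to\Lambda(q)$ for all $q\ge0$, and
$\beta_N\to\beta_\Gamma$. Moreover, for every $\delta>0$ there is a
constant $C$, independent of $N$, such that whp
\begin{equation}
C^{-1}u^{-\beta_\Gamma-\delta}\le\Prob(E\ge u)\le C\,u^{-\beta_\Gamma+\delta}
\qquad\text{for all }u\ge1 .
\label{uniform}
\end{equation}
\end{theorem}

\begin{proof}
By (L) and (\ref{bulk}), $(\bar g^{\,q}b_R)^R\to A_R(q)$ for each $R$. By
(S) and Proposition~\ref{prop:infinite},
$\bar g^{\,q}\tau(K\log N)\le e^{\Lambda(q)}+o(1)$. Theorem~\ref{thm:main}
and (\ref{annealed}) give $L_N(q)\to\Lambda(q)$. The signs of $\Lambda$
then give $\beta_N\to\beta_\Gamma$.

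Let $\alpha=\|a\|_\infty$. The sum in (\ref{stationary}) differs from $S_m$
by at most $\alpha$. For $0<q<\beta_\Gamma$ there is $\theta<1$ with
$\|T_q\|\le\theta$ whp. On this event,
\[
\langle E^q\rangle\le e^{q\alpha}\sum_{m\ge0}\langle e^{qS_m}\rangle
\le\frac{e^{q\alpha}}{1-\theta}.
\]
Markov's inequality gives the upper bound in (\ref{uniform}), which is
trivial if $\delta\ge\beta_\Gamma$.

For the lower bound take $q=\beta_\Gamma+\delta$. There are integers
$R,z\ge1$ such that $\EE\,\Prob(S_R\ge z)>2e^{-qz}$ on $\Gamma$. Otherwise
we would have $A_R(q)\le e^q(1+2\bar aR)$ for all $R$, contradicting
$\Lambda(q)>0$.

On the finite graph put $p_N=\Prob(S_R\ge z)$. By (L), its mean converges
to the value on $\Gamma$. Changing one gain changes $p_N$ by at most
$(R+1)/N$. By bounded differences, $p_N\ge e^{-qz}$ whp. The matrix
$Q_{xy}=\Prob(S_R\ge z,\,X_R=y\mid X_0=x)$ is symmetric. For even $m$,
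Jensen's inequality for its spectral measure gives
\[
\Prob(E\ge e^{mz-\alpha})\ge\Prob(S_{mR}\ge mz)
\ge\frac{(\one,Q^m\one)}{N}\ge p_N^m\ge e^{-qmz}.
\]
Choose an even $m$ with $\log u+\alpha\le mz\le\log u+\alpha+2z$.
\end{proof}

Thus $\|\mathcal T_\beta\|=1$ is the infinite-volume form of the condition
$\det(WG^\beta-1)=0$. By (\ref{uniform}), the limits of large size and
large energy commute. If $\Gamma$ is amenable, (S) holds automatically and
$\beta_N\to0$. This is the case for discrete tori of any fixed dimension.

\section{Regular graphs}
\label{sec:regular}

Let $d\ge3$, and let $\beta_d$ be the exponent $\beta_\Gamma$ of the
$d$-regular tree, for which $\rho=2\sqrt{d-1}/d$.

\begin{theorem}\label{thm:regular}
Consider simple random walk on connected $d$-regular graphs.
\begin{enumerate}
\item[(i)] On every such sequence of graphs, and for every $\delta>0$, we
have $\beta_N\le\beta_d+\delta$ whp.
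\item[(ii)] The conclusions of Theorem~\ref{thm:limit} hold, with $\Gamma$
the tree, for uniformly random $d$-regular graphs and for all graphs of
girth at least $4\log_{d-1}\log N$. In particular
$\beta_N\to\beta_d\in(0,\beta_*)$.
\item[(iii)] There are graphs of girth at least
$(1-o(1))\log_{d-1}\log N$ on which $\beta_N\to0$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) The walk on the graph is the projection of the walk on the tree, and
projection can only identify sites. As in (\ref{assoc}),
$A_R^x(q)\ge A_R(q)$. For $q>\beta_d$ the right side exceeds one for some
$R$. Apply (\ref{bulk}) and Lemma~\ref{lem:lower}.

(ii) Condition (S) is verified in the Appendix. Condition (L) is immediate
when the girth diverges. A random regular graph is connected whp, and its
number of cycles of each fixed length is bounded in probability
\cite{Wormald}. So (L) holds in probability, which suffices by passing to
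subsequences.

(iii) For each $t$ there is a connected $d$-regular graph of girth at
least $t$ with $s=O((d-1)^t)$ sites \cite{ES}. Delete an edge $xy$ that
lies on a cycle. Take $\lceil\exp(t(d-1)^t)\rceil$ copies of the result,
and join $y$ in each copy to $x$ in the next, cyclically. The new graph is
connected and $d$-regular. Its girth is at least
$t=(1-o(1))\log_{d-1}\log N$, and $s=o(\log N)$. Hence whp some copy $S$
has $a\ge\bar a/2$ at all its sites. Since $\|W_S\|\ge1-2/(ds)\to1$, we
have $L_N(q)>0$ whp for every fixed $q>0$.
\end{proof}

Proposition~\ref{prop:infinite} gives explicit information on $\beta_d$.
The function $\Psi$ is strictly convex and $\Psi(0)=1$. If
$\Psi(\beta_{\rm loc})\le1$, then $\Psi<1$ on $(0,\beta_{\rm loc})$, and
\[
\beta_d=\frac1{\bar a}\,\log\frac{d}{2\sqrt{d-1}} .
\]
This happens, for instance, when most sites absorb strongly and the
remaining law has a bounded density that vanishes linearly at $\bar a$.
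The exponent then depends on the gains only through their maximum. In the
opposite regime, with the gain law fixed and $d\to\infty$, we have
$\Psi(q)\to\EE g^q$, and so $\beta_d\to\beta_*$.

For any gain law, the L\'evy regime $\beta_d<2$ occurs as soon as
$\rho\bar g^{\,2}>1$. For $d=3$ it is enough that $\bar g\ge1.03$, however
small the fixed density of amplifying sites may be.

\section{Conclusion}

On any graph with symmetric transitions and independent gains, the
generalized Lyapunov exponent is set either by a disorder average over
short paths or by a trap of logarithmic size. Combining the two produces
nothing larger. As a result, fat tails survive the limit of large size,
and Kesten's exponent is an asymptotic upper bound. Among graphs of a
given degree, the tree gives the thinnest tail, and its exponent is
reached already at girth of order $\log\log N$.

The proofs use the symmetry of $W$, so directed examples such as the
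ladder of \cite{Lepri23} are not covered. Unbounded gains, the rate of
convergence of $\beta_N$, and the best constant in the girth condition
remain open here.

\section*{Appendix}

We verify (S) for the graphs of Theorem~\ref{thm:regular}(ii), following
an idea of Kahale \cite{Kahale}. Let $B_r$ be the matrix that counts
non-backtracking walks of length $r$. In both cases there is an even
$r\ge2\log_{d-1}\log N-2$ for which all entries of $B_r$ are at most $3$.
Under the girth condition, take the largest even $r$ below half the girth.
In a random regular graph, whp every ball of radius
$\lfloor\frac15\log_{d-1}N\rfloor$ contains at most one cycle \cite{LSly},
and we take the largest even $r$ not exceeding this radius. A
non-backtracking walk of given length and endpoints in such a ball is
determined by whether it uses the cycle and, if so, in which direction.

In terms of the Chebyshev polynomials $U_r$ of the second kind,
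\[
B_r=(d-1)^{r/2}\,p_r(W/\rho),\qquad p_r=U_r-\frac{U_{r-2}}{d-1}.
\]
On $[-1,1]$ we have $|p_r|\le2(r+1)$. For even $r$ and $|y|\ge1$,
\[
p_r(y)\ge U_r(y)-U_{r-2}(y)=2\cosh(r\operatorname{arcosh}|y|)\ge|y|^r .
\]

Suppose that $|S|\le K\log N$ and $\|W_S\|\ge\rho+2\delta$. Let
$\varphi\ge0$ be a unit Perron vector of $W_S$, extended by zero. Its
spectral measure for $W$ lies in $[-1,1]$ and has mean at least
$\rho+2\delta$. It therefore gives mass at least $\delta$ to
$[\rho+\delta,1]$, and
\[
3K\log N\ \ge\ 3\Big(\sum_x\varphi_x\Big)^2\ \ge\ (\varphi,B_r\varphi)
\ \ge\ (d-1)^{r/2}\big[\delta(1+\delta)^r-2(r+1)\big].
\]
Since $(d-1)^{r/2}\ge(\log N)/(d-1)$ and $r\to\infty$, this is impossible
for large $N$.

\end{document}
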